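\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\wbar}{\overline{w}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

\title[Equal Norm Frame Fields of Every Size]{Equal Norm Frame Fields of Every Size: A Schubert Criterion and Sharp Bounds}
\author{Claude}
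\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a rank-$d$ real vector bundle has an equal norm Parseval frame field of size $n$ exactly when it has $n$ sections such that, for each $j$, the first $j$ of them span at least $jd/n$ dimensions at every point. There is no restriction on $n$, on the dimension of the base, or on orientability. In particular the sizes $2d$ and $2d+1$ are equivalent, which settles the case left open by Ballas, Karabatman, Needham and Shonkwiler. Over a $k$-dimensional base a nowhere-zero section is the only requirement once $n\geq d+k+\lceil k/(d-1)\rceil$, and this bound is sharp for all $k\geq1$ and $d\geq2$. We also identify the first obstructions beyond this range and find the smallest size of such a frame field on every odd-dimensional sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many classical questions about a rank-$d$ vector bundle $E\to M$ ask for sections that are nonzero, independent, or spanning in every fiber. Frame theory suggests a more rigid requirement. If $E$ carries a fiberwise inner product, then sections $\sigma_1,\ldots,\sigma_n$ form a \emph{Parseval frame field of size $n$} when
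\[
\sum_{i=1}^n\langle v,\sigma_i(p)\rangle^2=|v|^2\qquad\text{for all }p\in M,\ v\in E_p.
\]
The frame field is \emph{equal norm} if all the vectors $\sigma_i(p)$ have the same length, which must then be $\sqrt{d/n}$. Over a point these are the equal norm Parseval frames of signal processing \cite{Waldron}. Over a general base they serve as a substitute for an orthonormal trivialization, and one would like to know for which $n$ they exist.

Ballas, Karabatman, Needham and Shonkwiler \cite{BKNS} studied this question for an orientable bundle of rank $d>2$ over a closed orientable manifold of the same dimension $d$. Write $e(E)$ for the Euler class and $\wbar(E)=w(E)^{-1}$ for the dual Stiefel--Whitney class. They proved that an equal norm Parseval frame field of size $n\geq2d+2$ exists if and only if $e(E)=0$, and that one of size $2d$ exists if and only if $e(E)=0$ and $\wbar_d(E)=0$. For $n=2d+1$ they showed that these two conditions are necessary and left their sufficiency open.

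Our main result is a criterion valid for every size, rank and base. Throughout, $M$ is a paracompact Hausdorff space, $E\to M$ is a real vector bundle of rank $d\geq1$ with an inner product, and sections are continuous. Manifolds are smooth, and nothing is assumed orientable. Let $\Gr_{d,n}$ be the Grassmannian of unoriented $d$-planes in $\RR^n$, let $\tau$ be its tautological bundle, and consider the Schubert variety
\[
\Omega_{d,n}=\{V\in\Gr_{d,n}\mid \dim(V\cap\RR^j)\geq jd/n\text{ for }1\leq j\leq n\}.
\]

\begin{theorem}\label{thm:main}
For every $n\geq d$ the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ has an equal norm Parseval frame field of size $n$.
\item[(b)] $E$ has sections $\sigma_1,\ldots,\sigma_n$ with
\[
\dim\spn\{\sigma_1(p),\ldots,\sigma_j(p)\}\geq \frac{jd}{n}\qquad\text{for all }p\in M,\ 1\leq j\leq n.
\]
\item[(c)] $E\cong f^*\tau$ for some map $f:M\to\Omega_{d,n}$.
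\end{enumerate}
\end{theorem}

Condition (b) does not involve the metric, and it concerns a single nested chain of subsets of the sections. It has two immediate consequences that are hard to see from the definition.

\begin{corollary}\label{cor:sizes}
If $E$ has an equal norm Parseval frame field of size $n$, then it has one of every larger size. For $q\geq1$, it has one of size $qd+1$ if and only if it has one of size $qd$.
\end{corollary}

A nowhere-zero section is always necessary. We next find the exact range in which it suffices.

\begin{theorem}\label{thm:stable}
Let $d\geq2$ and $k\geq1$, let $M$ be a $k$-dimensional CW complex, and suppose that
\begin{equation}\label{eq:bound}
n\geq d+k+\left\lceil\frac{k}{d-1}\right\rceil.
\end{equation}
Then $E$ has an equal norm Parseval frame field of size $n$ if and only if it has a nowhere-zero section. For all such $d$ and $k$ there is a rank-$d$ bundle over a closed $k$-manifold that has a nowhere-zero section but no equal norm Parseval frame field of a size violating \eqref{eq:bound}.
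\end{theorem}

For $k=d$ the bound reads $n\geq2d+2$. In general, \eqref{eq:bound} says that $k$ is smaller than the \emph{critical dimension}
\[
\kappa=\kappa(d,n)=n-d-\lceil n/d\rceil+2.
\]
The next theorem gives the obstructions when $k=\kappa$. Here $\epsilon^j$ is the trivial bundle of rank $j$, and Euler classes have coefficients twisted by the orientation character of the bundle.

\begin{theorem}\label{thm:critical}
Let $d\geq3$ and $n\geq2d$, and let $M$ be a closed connected manifold of dimension $k=\kappa(d,n)$.
\begin{itemize}
\item If $d$ does not divide $n+1$, then $E$ has an equal norm Parseval frame field of size $n$ if and only if $E$ has a nowhere-zero section and $\wbar_k(E)=0$.
\item If $n=qd+d-1$, then $E$ has one if and only if $\wbar_k(E)=0$ and $E\cong\epsilon^1\oplus F$ for some bundle $F$ with $e(F^{\oplus q})=0$.
\end{itemize}
\end{theorem}

Since $\kappa(d,2d)=\kappa(d,2d+1)=d$, this closes the gap in \cite{BKNS} and removes both orientability hypotheses.

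\begin{corollary}\label{cor:square}
Let $M$ be a closed connected manifold of dimension $d\geq3$. For $n\geq2d+2$, the bundle $E$ has an equal norm Parseval frame field of size $n$ if and only if $e(E)=0$. For $n=2d$ and for $n=2d+1$, it has one if and only if $e(E)=0$ and $\wbar_d(E)=0$.
\end{corollary}

Below size $2d$ the criterion can be restated in terms of splittings of bundles.

\begin{theorem}\label{thm:subcritical}
Let $M$ be a closed $d$-manifold and let $n=d+r$ with $4\leq r<d$. Put $a=\lceil d/r\rceil$ and $u=\lfloor d/r\rfloor$. Then $E$ has an equal norm Parseval frame field of size $n$ if and only if there are bundles $F$ and $G$ such that
\[
E\cong\epsilon^a\oplus F,\qquad F\oplus G\cong\epsilon^{n-1-a},\qquad G^{\oplus(u+1)}\text{ has a nowhere-zero section}.
\]
For $3d/2+1<n<2d$, this happens if and only if $E$ has two pointwise independent sections and is spanned by $n-1$ sections.
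\end{theorem}

By Hirsch's theorem \cite{Hirsch}, when $E=TM$ the last condition says that $M$ has two independent vector fields and immerses in $\RR^{n-1}$. The existence problem in this range therefore includes immersion problems, and we do not offer a list of characteristic classes that decides it. For spheres, however, we obtain a closed formula. Recall from \cite{Adams} that the largest number of independent vector fields on $S^d$ is $\rho(d+1)-1$, where $\rho(2^{4x+y}m)=8x+2^y$ for $m$ odd and $0\leq y\leq3$.

\begin{theorem}\label{thm:spheres}
Let $d$ be odd with $d\neq1,3,7$, and let $s=\rho(d+1)-1$. Then $TS^d$ has an equal norm Parseval frame field of size $n$ if and only if
\[
n\geq d+\max\left\{\lceil d/s\rceil,\ 1+\lceil\sqrt{d+1}\,\rceil\right\}.
\]
\end{theorem}

The spheres $S^1$, $S^3$ and $S^7$ are parallelizable, so every size $n\geq d$ occurs for them. Spheres of positive even dimension have no nowhere-zero vector field, so no size occurs.

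\subsection{Overview of techniques}

Equal norm Parseval frame fields correspond to maps into a subset $\E_{d,n}\subset\Gr_{d,n}$. We do not compute homotopy groups of the pair $(\Gr_{d,n},\E_{d,n})$. Instead we show that each of $\E_{d,n}$ and $\Omega_{d,n}$ can be deformed into the other inside the Grassmannian, so that the same bundles are pulled back from both.

A one-parameter group of diagonal matrices pushes $\E_{d,n}$ towards $\Omega_{d,n}$. In the other direction, a Vandermonde matrix moves all of $\Omega_{d,n}$ into the semistable locus of the diagonal torus, and a gradient flow then pushes it towards $\E_{d,n}$. Since $\Omega_{d,n}$ is a union of Schubert cells, cellular approximation tells us which of the conditions in Theorem~\ref{thm:main}(b) matter over a base of a given dimension.

\subsection{Relations to Previous Work}

The closest earlier work is \cite{BKNS}. The formulation in terms of $\E_{d,n}$, the rank inequalities that describe the semistable locus, and the role of $\wbar$ all come from that paper. Building on Caine, Needham and Shonkwiler \cite{CNS}, it proves that the semistable locus deformation retracts onto $\E_{d,n}$. Our Lemma~\ref{lem:flow} is a weak form of that result, and we include a direct proof using the function of Kempf and Ness \cite{KN}. The comparison of $\E_{d,n}$ with a single Schubert variety is the new ingredient here.

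That comparison uses two classical ideas. Lemma~\ref{lem:push} uses the torus flow behind the Bia\l ynicki-Birula decomposition \cite{BB}, and Lemma~\ref{lem:vandermonde} is an explicit instance of Kleiman's principle that a general translate avoids what it can avoid \cite{Kleiman}. Kannan and Sardar \cite{KS} studied the Schubert varieties that contain some semistable point. We need a different property, namely that a translate consists entirely of semistable points.

Without the equal norm condition, Ballas, Needham and Shonkwiler \cite{BNS} obtained Parseval frame fields of size $d+k$ for orientable bundles over $k$-manifolds. Theorem~\ref{thm:stable} shows that, given a nowhere-zero section, equal norms cost $\lceil k/(d-1)\rceil$ more sections in the worst case. Freeman, Hotovy and Martin \cite{FHM} constructed equal norm frame fields of size $d\,2^{(d-1)/2}$ on odd spheres $S^d$, and \cite{BKNS} lowered the size to $2d$. By Theorem~\ref{thm:spheres}, the size $2d$ is optimal exactly when $d\equiv1\pmod4$ and $d\geq5$.

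\subsection{Outline}

Section~\ref{sec:background} fixes notation and recalls standard facts. Section~\ref{sec:schubert} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:sizes}. Section~\ref{sec:stable} treats the stable range, and Section~\ref{sec:critical} proves Theorems~\ref{thm:critical} and~\ref{thm:subcritical}. Section~\ref{sec:examples} contains the examples showing that \eqref{eq:bound} is sharp, and the computation for spheres.

\section{Background}\label{sec:background}

\subsection{Frame fields and classifying maps}

Write $[j]=\{1,\ldots,j\}$ and $\RR^j=\spn\{e_1,\ldots,e_j\}$. For $I\subset[n]$ let $\pi_I$ be the projection onto the coordinates in $I$. For $V\in\Gr_{d,n}$ let $P_V$ be the orthogonal projection onto $V$, and put
\[
\rk_V(I)=\dim\pi_I(V),\qquad \mu(V)=\bigl(|P_Ve_1|^2,\ldots,|P_Ve_n|^2\bigr).
\]
The \emph{equal norm locus} is $\E_{d,n}=\mu^{-1}(\cc)$, where $\cc=(d/n,\ldots,d/n)$.

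If $\sigma_1,\ldots,\sigma_n$ span every fiber, then $v\mapsto(\langle v,\sigma_i(p)\rangle)_i$ embeds $E_p$ in $\RR^n$. Its image $f(p)$ defines a map $f:M\to\Gr_{d,n}$ with $f^*\tau\cong E$ and
\begin{equation}\label{eq:rank}
\dim\spn\{\sigma_i(p)\mid i\in I\}=\rk_{f(p)}(I).
\end{equation}
For an equal norm Parseval frame field the embedding is isometric and $f(M)\subset\E_{d,n}$. Conversely, an isomorphism $E\cong f^*\tau$ can be made isometric by polar decomposition. The sections $p\mapsto P_{f(p)}e_i$ then form a Parseval frame field, which is equal norm if $f(M)\subset\E_{d,n}$. Thus Theorem~\ref{thm:main}(a) holds exactly when $E$ is pulled back from $\E_{d,n}$.

Homotopic maps have isomorphic pullbacks. We also use three standard facts about bundles over a $k$-dimensional CW complex \cite{Husemoller,Steenrod}:
\begin{itemize}
\item A bundle of rank $m$ is spanned by $m+k$ sections.
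\item A stably trivial bundle of rank greater than $k$ is trivial.
\item A bundle of rank greater than $k$ has a nowhere-zero section, and a bundle of rank $k$ has one if and only if its twisted Euler class vanishes.
\end{itemize}

\subsection{Schubert cells}\label{sec:cells}

For $V\in\Gr_{d,N}$ and $0\leq\ell\leq d-1$, let $j_\ell$ be the least $j$ with $\dim(V\cap\RR^j)>\ell$. The planes with a given sequence $j_0<\cdots<j_{d-1}$ form an open cell of dimension $\sum_\ell(j_\ell-\ell-1)$, and these cells give a CW structure on $\Gr_{d,N}$ \cite[\S6]{MS}. The summands $j_\ell-\ell-1$ are nonnegative and nondecreasing in $\ell$. For $b=(b_0,\ldots,b_{d-1})\in[N]^d$ put
\[
\Omega(b)=\{V\mid \dim(V\cap\RR^{b_\ell})>\ell\text{ for all }\ell\},\qquad
U(b)=\{V\mid \rk_V([b_\ell])>\ell\text{ for all }\ell\}.
\]
The set $\Omega(b)$ is closed and is the union of the cells with $j_\ell\leq b_\ell$ for all $\ell$, so it is a subcomplex.

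Except in Lemma~\ref{lem:push}, $b$ will denote the sequence
\[
b_\ell=\lfloor \ell n/d\rfloor+1,\qquad 0\leq\ell\leq d-1.
\]
Here $b_\ell$ is the least $j$ with $jd/n>\ell$. So a nondecreasing function $\varphi:[n]\to\ZZ$ satisfies $\varphi(j)\geq jd/n$ for all $j$ if and only if $\varphi(b_\ell)>\ell$ for all $\ell$. Hence $\Omega_{d,n}=\Omega(b)$, and the inequalities of Theorem~\ref{thm:main}(b) amount to the $d$ conditions
\[
(R_\ell)\qquad \dim\spn\{\sigma_1(p),\ldots,\sigma_{b_\ell}(p)\}>\ell\quad\text{for all }p\in M.
\]

\section{The equal norm locus and a Schubert variety}\label{sec:schubert}

Call $V\in\Gr_{d,n}$ \emph{semistable} if $\rk_V(I)\geq|I|d/n$ for every $I\subset[n]$. Every $V\in\E_{d,n}$ is semistable. Indeed, $\pi_IP_V\pi_I$ has trace $|I|d/n$, rank $\rk_V(I)$, and eigenvalues in $[0,1]$.

\subsection{Deforming into the Schubert variety}

\begin{lemma}\label{lem:push}
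For any $b\in[N]^d$, every map $f:M\to U(b)$ is homotopic in $\Gr_{d,N}$ to a map into $\Omega(b)$.
\end{lemma}

\begin{proof}
Let $g_t=\diag(e^{-t},e^{-2t},\ldots,e^{-Nt})$. We claim that if $V_\nu\to V\in U(b)$, $t_\nu\to\infty$ and $g_{t_\nu}V_\nu\to V'$, then $V'\in\Omega(b)$.

Fix $\ell$ and write $\pi=\pi_{[b_\ell]}$. Choose a subspace $W\subset V$ of dimension $\ell+1$ on which $\pi$ is injective, and subspaces $W_\nu\subset V_\nu$ converging to $W$. There is a constant $C$ with $|(1-\pi)w|\leq C|\pi w|$ for all $w\in W_\nu$ and all large $\nu$. For such $w$,
\[
|(1-\pi)g_{t_\nu}w|\leq Ce^{-t_\nu}|\pi g_{t_\nu}w|.
\]
Any subsequential limit of $g_{t_\nu}W_\nu$ is therefore an $(\ell+1)$-dimensional subspace of $V'\cap\RR^{b_\ell}$. This proves the claim.

As a subcomplex, $\Omega(b)$ has an open neighborhood $O$ that deformation retracts onto it. By the claim and compactness of the Grassmannian, each $V\in U(b)$ has a neighborhood that $g_t$ carries into $O$ for all sufficiently large $t$. A partition of unity on $M$ now gives a continuous $T:M\to[0,\infty)$ with $g_{T(p)}f(p)\in O$ for all $p$. Follow the homotopy $g_{tT(p)}f(p)$, $0\leq t\leq1$, by the deformation retraction of $O$.
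\end{proof}

\subsection{Deforming into the equal norm locus}

The next lemma converts inequalities for the initial segments $[j]$ into inequalities for all subsets.

\begin{lemma}\label{lem:vandermonde}
Let $g=(i^{j-1})_{1\leq i,j\leq n}$. Then $\det g>0$, and $gV$ is semistable for every $V\in\Omega_{d,n}$.
\end{lemma}

\begin{proof}
The determinant is $\prod_{i<i'}(i'-i)>0$. Let $|I|=j$. The space $g\RR^j$ consists of the vectors $(Q(1),\ldots,Q(n))$, where $Q$ is a polynomial of degree less than $j$. Such a polynomial is determined by its values on $I$, so $\pi_I$ is injective on $g\RR^j$. Therefore
\[
\rk_{gV}(I)\geq\dim\pi_I\bigl(g(V\cap\RR^j)\bigr)=\dim(V\cap\RR^j)\geq jd/n.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flow}
If $K\subset\Gr_{d,n}$ is a compact set of semistable planes, then the inclusion $K\to\Gr_{d,n}$ is homotopic to a map into $\E_{d,n}$.
\end{lemma}

\begin{proof}
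Put $h(V)=|\mu(V)-\cc|^2$ and $D(V)=\diag(\cc-\mu(V))$. Let $\psi_t$ be the flow of the vector field on $\Gr_{d,n}$ whose value at $V$ is the initial velocity of $t\mapsto e^{tD(V)}V$. Along a flow line the projection $P$ satisfies $\dot P=(1-P)DP+PD(1-P)$. Hence, with the Frobenius norm,
\[
\dot h=-2\tr(D\dot P)=-4\|(1-P)DP\|^2\leq0.
\]

We show that $h(\psi_tV)\to0$ for each semistable $V$. Let $A$ be an $n\times d$ matrix whose columns are a basis of $V$. For a $d$-element set $B\subset[n]$, let $A_B$ be the submatrix with rows in $B$ and let $1_B$ be the indicator vector. For $x\in\RR^n$ define
\[
\Phi(x)=\tfrac12\log\det\bigl(A^Te^{2\diag x}A\bigr)-\langle\cc,x\rangle
=\tfrac12\log\sum_B(\det A_B)^2e^{2\langle1_B-\cc,\,x\rangle},
\]
where the second equality is the Cauchy--Binet formula. Differentiating the first expression gives $\nabla\Phi(x)=\mu(e^{\diag x}V)-\cc$. Since diagonal matrices commute, $\psi_tV=e^{\diag x(t)}V$ with $x(0)=0$ and $\dot x=\cc-\mu(\psi_tV)$. It follows that
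\begin{equation}\label{eq:descent}
\frac{d}{dt}\Phi(x(t))=-h(\psi_tV).
\end{equation}

Given $x$, order the indices so that $x_{i_1}\geq\cdots\geq x_{i_n}$, and put $I_j=\{i_1,\ldots,i_j\}$. Go through the rows of $A$ in this order, keeping each row that is independent of its predecessors. This produces $B$ with $\det A_B\neq0$ and $|B\cap I_j|=\rk_V(I_j)$ for all $j$. Summation by parts and semistability give
\[
\langle1_B-\cc,x\rangle=\sum_{j=1}^{n-1}(x_{i_j}-x_{i_{j+1}})\Bigl(\rk_V(I_j)-\frac{jd}{n}\Bigr)\geq0.
\]
Thus $\Phi$ is bounded below by the least value of $\log|\det A_B|$ over the nonzero minors. By \eqref{eq:descent}, the nonincreasing function $h(\psi_tV)$ is integrable on $[0,\infty)$, so it tends to zero.

By Dini's theorem, $h\circ\psi_t\to0$ uniformly on $K$. The set $\E_{d,n}=h^{-1}(0)$ is real algebraic, so it is a subcomplex of some triangulation of $\Gr_{d,n}$ \cite[Theorem 9.2.1]{BCR}. It therefore has an open neighborhood that deformation retracts onto it. This neighborhood contains $\{h<\delta\}$ for some $\delta>0$, and so contains $\psi_t(K)$ for large $t$.
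\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Points of $\E_{d,n}$ are semistable, so (a) implies (b) by \eqref{eq:rank}. Sections as in (b) span every fiber and define a map $M\to U(b)\subset\Gr_{d,n}$. Lemma~\ref{lem:push} then gives (c).

Now let $f$ be as in (c), and let $g$ be the matrix of Lemma~\ref{lem:vandermonde}. Since $\det g>0$, the maps $f$ and $gf$ are homotopic in $\Gr_{d,n}$. The second takes values in the compact set $g\Omega_{d,n}$ of semistable planes. By Lemma~\ref{lem:flow} it is homotopic to a map into $\E_{d,n}$, which gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sizes}]
Appending the zero section to a family satisfying (b) for $n$ gives a family satisfying (b) for $n+1$. For both $n=qd$ and $n=qd+1$ we have $b_\ell=\ell q+1\leq qd$ for $0\leq\ell\leq d-1$. So these two sizes impose the same conditions $(R_\ell)$ on the same sections.
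\end{proof}

\begin{remark}
Other constant norms can be prescribed as well. Let $\alpha_1\geq\cdots\geq\alpha_n\geq0$ have sum $d$. In the arguments above, replace $\cc$ by $(\alpha_i)$, $|I|d/n$ by $\sum_{i\in I}\alpha_i$, and $jd/n$ by $\alpha_1+\cdots+\alpha_j$. Since $\sum_{i\in I}\alpha_i\leq\alpha_1+\cdots+\alpha_{|I|}$, Lemma~\ref{lem:vandermonde} still holds. Thus $E$ has a Parseval frame field with $|\sigma_i|^2=\alpha_i$ if and only if it has $n$ sections of which the first $j$ always span at least $\alpha_1+\cdots+\alpha_j$ dimensions, for every $j$.
\end{remark}

\section{The stable range}\label{sec:stable}

Over a base of small dimension, most of the conditions $(R_\ell)$ can be ignored. The relevant numbers are
\[
c_\ell=(d-\ell)(b_\ell-\ell).
\]

\begin{proposition}\label{prop:reduction}
Let $M$ be a CW complex of dimension at most $k$. Then $E$ has an equal norm Parseval frame field of size $n\geq d$ if and only if it has a family of sections satisfying $(R_\ell)$ for every $\ell$ with $c_\ell\leq k$.
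\end{proposition}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. For sufficiency, append sections to the family so that it spans every fiber and has $N\geq n$ members. Put $b'_\ell=b_\ell$ if $c_\ell\leq k$, and $b'_\ell=N$ otherwise. The family defines a map $M\to U(b')\subset\Gr_{d,N}$. By Lemma~\ref{lem:push} and cellular approximation, $E$ is pulled back from the $k$-skeleton of $\Omega(b')$.

Consider a cell of this skeleton, with sequence $(j_\ell)$. If $j_\ell>b_\ell$ for some $\ell$, then each of the last $d-\ell$ summands in its dimension is at least $b_\ell-\ell$. This forces $c_\ell\leq k$, and then $j_\ell\leq b'_\ell=b_\ell$, a contradiction. So the skeleton lies in $\Omega_{d,n}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{lemma}\label{lem:codim}
Let $n>d\geq2$, and write $n=qd+t$ with $0\leq t<d$. Then
\begin{itemize}
\item $c_0=d$, $c_{d-1}=\kappa$, and $b_{d-1}=d+\kappa-1$;
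\item $c_1=\kappa+d-1-\max\{1,t\}\geq\kappa$;
\item $c_\ell>\kappa$ for $2\leq\ell\leq d-2$.
\end{itemize}
Moreover, for an integer $k\geq1$, the inequality $k<\kappa$ is equivalent to \eqref{eq:bound}.
\end{lemma}

\begin{proof}
Put $r=n-d$. Then $c_\ell=(d-\ell)(\lfloor\ell r/d\rfloor+1)$ and $\kappa=\lfloor(d-1)r/d\rfloor+1\leq r$. This gives the first point. The second follows from $c_1=(d-1)q$ and $\kappa=(d-1)(q-1)+\max\{1,t\}$. If $2\leq\ell\leq d-2$, then $\ell(d-\ell)\geq2(d-2)\geq d$, and so
\[
c_\ell>\ell(d-\ell)r/d\geq r\geq\kappa.
\]
Finally, $k<\kappa$ means $(d-1)r/d\geq k$, that is, $r\geq k+k/(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If \eqref{eq:bound} holds, Lemma~\ref{lem:codim} gives $c_\ell>k$ for all $\ell\geq1$. By Proposition~\ref{prop:reduction}, it suffices to satisfy $(R_0)$, which asks for a nowhere-zero section. Conversely, each member of an equal norm Parseval frame field is such a section. Sharpness is Proposition~\ref{prop:sharp} below.
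\end{proof}

\section{Complements in the critical and subcritical ranges}\label{sec:critical}

\subsection{Two lemmas on spanning sections}

The first lemma is classical obstruction theory. For orientable bundles of rank greater than two over orientable manifolds, it is also proved in \cite[\S7]{BKNS}.

\begin{lemma}\label{lem:span}
Let $F$ be a bundle of rank $m\geq2$ over a closed connected manifold $M$ of dimension $k\geq2$. Then $F$ is spanned by $m+k-1$ sections if and only if $\wbar_k(F)=0$.
\end{lemma}

\begin{proof}
The kernel of a surjection $\epsilon^{m+k-1}\to F$ has rank $k-1$ and total Stiefel--Whitney class $\wbar(F)$. This proves necessity. Conversely, choose $G$ of rank $k$ with $F\oplus G\cong\epsilon^{m+k}$, so that $w_k(G)=\wbar_k(F)=0$.

If $k$ is even, the only obstruction to two independent sections of $G\oplus\epsilon^1$ is $w_k(G)\in H^k(M;\ZZ_2)$ \cite[\S12]{MS}. If $k$ is odd, the automorphism $-1$ of $G$ shows that $2e(G)=0$. By Poincar\'e duality, the group containing $e(G)$ is either $\ZZ$ or $\ZZ_2$, and in the second case reduction mod $2$ is injective on it. Since $e(G)$ reduces to $w_k(G)$, we get $e(G)=0$.

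For either parity of $k$, then, $G$ is stably isomorphic to a bundle $G'$ of rank $k-1$. The bundle $F\oplus G'$ is stably trivial of rank $m+k-1>k$, so it is trivial.
\end{proof}

The second lemma lets us meet two requirements with one family of sections.

\begin{lemma}\label{lem:merge}
Let $G$ be a bundle of rank $m\geq1$ over a closed $k$-manifold, let $A:\epsilon^N\to G$ be surjective, and let $1\leq j\leq N$. Suppose that $G^{\oplus j}$ has a nowhere-zero section and that
\[
(j-1)(m-1)+N\geq k+2.
\]
Then there is a surjection $A':\epsilon^N\to G$ with $\ker A'\cong\ker A$ such that $A'e_1,\ldots,A'e_j$ have no common zero.
\end{lemma}

\begin{proof}
We may take all data to be smooth. Write $A=(B_0,C)$ with $B_0:\epsilon^j\to G$ and $C:\epsilon^{N-j}\to G$. Choose a nowhere-zero $B_1:\epsilon^j\to G$ and put $B_t=(1-t)B_0+tB_1$.

In each fiber, the pairs $(B,C)$ with $B=0$ and $C$ not surjective form a finite union of submanifolds of codimension at least
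\[
jm+(N-j-m+1)=(j-1)(m-1)+N>\dim(M\times[0,1]).
\]
By parametric transversality, we can add a small bundle map, independent of $t$, to $(B_t,C)$ so that it misses this set for all $t\in[0,1]$. After a sufficiently small change, $B_1$ is still nowhere zero and $(B_0,C)$ is homotopic to $A$ through surjections.

Now $C$ is surjective on the compact set $K$ of points at which some $B_t$ vanishes. Choose a continuous $\chi:M\to[0,1]$ that equals $1$ on $K$ and vanishes wherever $C$ is not surjective. Then $(B_{t\chi(p)}(p),C(p))$, $0\leq t\leq1$, is a homotopy through surjections, so the kernels at its two ends are isomorphic. At $t=1$ the first block equals $B_1$ on $K$, and it is nonzero off $K$ by the definition of $K$.
\end{proof}

\subsection{The critical dimension}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Write $n=qd+t$ with $0\leq t<d$. We have $q\geq2$ and $k=\kappa\geq d\geq3$. By Lemma~\ref{lem:codim} and Proposition~\ref{prop:reduction}, a frame field exists exactly when we can satisfy $(R_0)$ and $(R_{d-1})$, together with $(R_1)$ if $t=d-1$.

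Condition $(R_0)$ gives a splitting $E\cong\epsilon^1\oplus F$ in which $\sigma_1$ spans $\epsilon^1$. Condition $(R_{d-1})$ then says that the components in $F$ of the next $N=d+k-2$ sections span $F$. By Lemma~\ref{lem:span}, such sections exist if and only if $\wbar_k(F)=\wbar_k(E)$ vanishes. This proves the first case.

If $t=d-1$, then $k=q(d-1)$ is the rank of $F^{\oplus q}$, and $b_1=q+1$. Condition $(R_1)$ says that the first $q$ of the $N$ sections of $F$ have no common zero. This forces $e(F^{\oplus q})=0$. Conversely, suppose that this class and $\wbar_k(E)$ both vanish. Then there is a surjection $\epsilon^N\to F$, and Lemma~\ref{lem:merge} applies to it with $j=q$ and $m=d-1$, because
\[
(q-1)(d-2)+N=k+q(d-2)\geq k+2.
\]
Placing the generator of $\epsilon^1$ in front of the resulting sections gives all three conditions.
\end{proof}

Corollary~\ref{cor:square} follows from Theorem~\ref{thm:stable} and the first case of Theorem~\ref{thm:critical}, since $d\geq3$ divides neither $2d+1$ nor $2d+2$.

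\subsection{Sizes below $2d$}\label{sec:below}

Let $n=d+r$ with $1\leq r<d$, and put $a=\lceil d/r\rceil$ and $u=\lfloor d/r\rfloor$. To each $\ell$ associate $i=\lfloor\ell r/d\rfloor+1$, which takes every value in $[r]$. Then $b_\ell=\ell+i$, and $(R_\ell)$ says that the space of linear relations among the first $\ell+i$ sections has dimension less than $i$ at every point. For fixed $i$, the condition with the largest $\ell$, namely $\ell=\lceil id/r\rceil-1$, implies the others. For $i=1$, $i=r$ and (when $r\geq2$) $i=r-1$, these strongest conditions are:
\begin{enumerate}
\item[(i)] $\sigma_1,\ldots,\sigma_a$ are pointwise independent;
\item[(ii)] $\sigma_1,\ldots,\sigma_{n-1}$ span every fiber;
\item[(iii)] the relations among $\sigma_1,\ldots,\sigma_{n-u-2}$ have dimension at most $r-2$ at every point.
\end{enumerate}
For $r\leq3$ there are no other values of $i$, so these conditions already express Theorem~\ref{thm:main}(b).

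Put $N=n-1-a$. Given (i) and (ii), let $F$ be the orthogonal complement of $\sigma_1,\ldots,\sigma_a$, and let $G$ be the kernel of the surjection $\epsilon^N\to F$ defined by the components of $\sigma_{a+1},\ldots,\sigma_{n-1}$. Then
\begin{equation}\label{eq:split}
E\cong\epsilon^a\oplus F,\qquad F\oplus G\cong\epsilon^N,\qquad \operatorname{rank}G=r-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:subcritical}]
If $2\leq i\leq r-2$, then $\ell<id/r$ gives
\[
c_\ell=(d-\ell)i>i(r-i)d/r\geq d.
\]
By Proposition~\ref{prop:reduction}, a frame field exists exactly when (i)--(iii) can be satisfied.

Assume (i) and (ii), and note that $u+1\leq N$. Dropping the first $a$ coefficients identifies the relations among $\sigma_1(p),\ldots,\sigma_{n-1}(p)$ with $G_p$, which has dimension $r-1$. So (iii) says that the last $u+1$ coordinates of $\RR^N$ never vanish identically on $G_p$. Equivalently, the orthogonal projections to $G$ of the last $u+1$ basis vectors have no common zero. This proves necessity.

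Conversely, let $F$ and $G$ be as in the theorem. We apply Lemma~\ref{lem:merge} to the projection $\epsilon^N\to G$, with $j=u+1$ and $m=r-1$. This is allowed because $r\geq4$ and $a\leq u+1$ give
\[
u(r-2)+N\geq2u+d+3-a\geq d+2.
\]
After reordering coordinates, we obtain a subbundle $F'\subset\epsilon^N$ isomorphic to $F$, no fiber of which contains all of the last $u+1$ basis vectors. Take a basis of $\epsilon^a$, followed by the projections to $F'$ of the basis vectors of $\RR^N$. These sections of $E\cong\epsilon^a\oplus F'$ satisfy (i)--(iii).

Finally, suppose that $d/2+1<r<d$. Then $r\geq4$, $a=2$ and $u=1$. The two stated conditions are necessary by (i) and (ii). If they hold, write $E\cong\epsilon^2\oplus F$ and $E\oplus G\cong\epsilon^{n-1}$. The bundle $F\oplus G$ is stably trivial of rank $n-3>d$, so it is trivial. The bundle $G^{\oplus2}$ has rank $2r-2>d$, so it has a nowhere-zero section.
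\end{proof}

\section{Sharpness and examples}\label{sec:examples}

\subsection{Projective spaces}

\begin{proposition}\label{prop:sharp}
Let $d\geq2$ and $k\geq1$, and let $\gamma$ be the tautological line bundle over $\mathbb{RP}^k$. If $E=\gamma\oplus\epsilon^{d-1}$ has an equal norm Parseval frame field of size $n$, then \eqref{eq:bound} holds.
\end{proposition}

\begin{proof}
Since $E$ is nontrivial, $n>d$. By $(R_{d-1})$ and Lemma~\ref{lem:codim}, $E$ is spanned by $d+\kappa-1$ sections, so it has a complement of rank $\kappa-1$. With $x=w_1(\gamma)$ we have $\wbar_k(E)=x^k\neq0$. Hence $k\leq\kappa-1$, which is \eqref{eq:bound}.
\end{proof}

\subsection{Spheres}

We use the standard cell structure on the Stiefel manifold $\St_{m,N}$ of orthonormal $m$-tuples in $\RR^N$, for $m<N$ \cite[\S3.D]{Hatcher}. Its cells are indexed by sequences $N>i_1>\cdots>i_\nu\geq N-m$ and have dimension $i_1+\cdots+i_\nu$. The cells with $\nu\leq1$ consist of the tuples $(R_xe_{N-m+1},\ldots,R_xe_N)$, where $R_x$ is the reflection in the hyperplane $x^\perp$. In particular, every point of the $2(N-m)$-skeleton has this form.

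\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Let $r_0$ be the maximum in the statement. Since $d\geq5$, we have $4\leq r_0\leq d$. For $r\geq1$ and $a=\lceil d/r\rceil$, the inequality $r\geq r_0$ is equivalent to
\begin{equation}\label{eq:two}
a\leq s\qquad\text{and}\qquad a\leq r-2,
\end{equation}
because the second condition means $(r-1)^2\geq d+1$. We also need the estimate
\begin{equation}\label{eq:few}
s<d-\sqrt d.
\end{equation}
For $d=5,9,11$ it holds because $s=1,1,3$. For $d\geq13$ it follows from $s\leq2\log_2(d+1)+1$.

\emph{Necessity.} Suppose there is a frame field of size $d+r$ with $r<r_0$. Then $1\leq r<d$, as $S^d$ is not parallelizable. Section~\ref{sec:below} provides bundles $F$ and $G$ satisfying \eqref{eq:split}, and so $a\leq s$. Since \eqref{eq:two} fails, we have $r-1\leq a$ and $(r-1)^2\leq d$.

The ranks $d-a$ and $r-1$ of $F$ and $G$ thus add up to at most $d$. Place clutching maps $\alpha$ for $F$ and $\beta$ for $G$ in disjoint diagonal blocks of $\SO(d)$. The product $\alpha\beta$ clutches the trivial bundle $F\oplus G\oplus\epsilon^{a-r+1}$, so $[\alpha]=-[\beta]$ in $\pi_{d-1}(\SO(d))$. But $\alpha$ clutches $F\oplus\epsilon^a\cong TS^d$. Hence $TS^d$ is clutched by a map into $\SO(r-1)$, and it has $d-r+1\geq d-\sqrt d$ independent sections. This contradicts \eqref{eq:few}.

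\emph{Sufficiency.} By Corollary~\ref{cor:sizes}, it is enough to treat $n=d+r$ with $r=r_0$. Since $a\leq s$, we can write $TS^d\cong\epsilon^a\oplus F$, and then $F\oplus\epsilon^{a+1}\cong\epsilon^{d+1}$. So $F$ is the orthogonal complement of a map $S^d\to\St_{a+1,d+1}$. As $a\leq\lceil d/4\rceil\leq d/2$, we have $d\leq2(d-a)$, and we may homotope this map into the $2(d-a)$-skeleton.

Each fiber $F_p\subset\RR^{d+1}$ now has the form $R_x(\RR^{d-a})$, and therefore contains $x^\perp\cap\RR^{d-a}$. The planes
\[
V_p=\RR^a\oplus F_p\subset\RR^a\oplus\RR^{d+1}=\RR^{a+d+1}\subset\RR^n
\]
define a classifying map for $TS^d$. We check that $V_p\in\Omega_{d,n}$, writing $\delta_j=\dim(V_p\cap\RR^j)$.
\begin{itemize}
\item If $j\leq a$, then $\delta_j=j\geq jd/n$.
\item If $a<j\leq d$, then $\delta_j\geq j-1\geq jd/n$, because $j\geq a+1\geq n/r$.
\item If $d<j\leq d+a$, then $\delta_j\geq d-1\geq(d+a)d/n$. The last inequality is equivalent to $d(r-a-1)\geq r$, which holds because $a\leq r-2$ and $r\leq d$.
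\item If $j>d+a$, then $\delta_j=d$.
\end{itemize}
Theorem~\ref{thm:main} now gives the frame field.
\end{proof}

The table compares the optimal size on some spheres with the size obtained in \cite{BKNS}.
\[
\begin{array}{l|cccccccc}
d&5&9&11&13&15&19&23&31\\ \hline
\text{independent vector fields }s&1&1&3&1&8&3&7&9\\
\text{size }2d\text{ from \cite{BKNS}}&10&18&22&26&30&38&46&62\\
\text{smallest size}&10&18&16&26&20&26&29&38
\end{array}
\]

\end{document}
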